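\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fil}{fil}

\title{\textbf{On the topological invariance of the rank of a finitely determined map germ}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the topological type of a finitely determined map germ from $(\C^n,0)$ to $(\C^p,0)$ determines the rank of its differential. We prove that it does when the rank exceeds $p/2$. For families in the nice dimensions with $n<p<2n$ we find the exact threshold: a positive rank $\rho$ can drop in a topologically trivial family if and only if $\rho<p/2$. In particular, neither the corank nor the order of a finitely determined germ from $(\C^2,0)$ to $(\C^3,0)$ is a topological invariant. Every reduced plane curve is the preimage of the transversal slice of such a germ having the topological type of a corank $1$ germ. In contrast, for $n\geq 4$, a finitely determined germ from $(\C^n,0)$ to $(\C^{n+1},0)$ which is topologically equivalent to a finitely determined corank $1$ germ has corank $1$, and the two images have the same multiplicity.
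\end{abstract}

\section{Introduction}

All map germs in this paper are holomorphic. The \emph{rank} of $f:(\C^n,0)\to(\C^p,0)$ is the rank of $df_0$, its \emph{corank} is $\dim\ker df_0$, and its \emph{order} is the smallest order of a coordinate function. Topological equivalence allows homeomorphisms of both source and target.

Let $f:(\C^2,0)\to(\C^3,0)$ be finitely determined. The section $\gamma_f$ of its image by a generic plane is the \emph{transversal slice} studied by Marar and Nu\~no-Ballesteros \cite{MN}. For quasi-homogeneous $f$ of corank $1$, Silva \cite{Silva} computed the topological type of $\gamma_f$ from the weights and degrees, and showed that no such formula exists in corank $2$. Many results on equisingularity and on the multiplicity of the image also assume corank $1$; see for instance \cite{MN,SS1,SS2}. One would like to know whether this hypothesis is a property of the topological type.

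Consider the family
\begin{equation}\label{eq:example}
f_s(x,y)=(x^2+sy,\ y^2,\ y^3+xy^3+x^5y+x^7).
\end{equation}
The germ $f_0$ has corank $2$ and its slice has two branches. For small $s\neq0$, the germ $f_s$ has corank $1$ and its slice is irreducible. Nevertheless the family is topologically trivial, because its double point curve has constant Milnor number $112$ (Example \ref{ex:main}). So the rank is not always visible in the topology, and we are led to the following question.

\medskip
\noindent\textbf{Question 1:} When is the rank of a finitely determined map germ from $(\C^n,0)$ to $(\C^p,0)$ a topological invariant? When is it constant in topologically trivial families?
\medskip

For $p=1$ the rank is invariant because the Milnor number is. Nguyen \cite{Nguyen} proved that the rank is a bi-Lipschitz invariant for all $n$ and $p$, and left its topological invariance open. Replacing the rank by the order gives a version for maps of Zariski's multiplicity question. For functions with isolated singularity, Fern\'andez de Bobadilla and Pe\l ka \cite{BP} proved that the order is constant in topologically trivial families. Counterexamples for pairs of functions have recently been announced \cite{OpenAI}.

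Our main result shows that the answer to Question 1 changes at half the dimension of the target.

\begin{theorem}\label{thm:main}
{\rm(a)} Let $f,g:(\C^n,0)\to(\C^p,0)$ be topologically equivalent finitely determined map germs. If $\rank f>p/2$, then $\rank g=\rank f$.

\smallskip
\noindent Suppose now that $n<p<2n$.

\smallskip
\noindent{\rm(b)} Let $(f_s,s)$ be a topologically trivial one-parameter unfolding of a finitely determined germ $f_0:(\C^n,0)\to(\C^p,0)$. If $\rank f_s=\rho\geq p/2$ for small $s\neq0$, then $\rank f_0=\rho$.

\smallskip
\noindent{\rm(c)} For each integer $1\leq\rho<p/2$ there is a topologically trivial family of finite polynomial germs $f_s:(\C^n,0)\to(\C^p,0)$ with
\[
\rank f_s=\rho\quad (s\neq0),\qquad \rank f_0=\rho-1.
\]
If $(n,p)$ is in Mather's nice dimensions, the $f_s$ can be taken finitely determined. If $\rho=1$, the order of $f_0$ can be any prescribed integer $r\geq2$.
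\end{theorem}

Thus, for finitely determined germs from $(\C^n,0)$ to $(\C^{n+1},0)$ with $n\geq2$, corank $1$ is preserved by all topologically trivial families if and only if $n\geq3$. In the exceptional dimension $n=2$ we can say more: a topological type which contains a corank $1$ germ may also contain a germ with any prescribed slice in the source.

\begin{theorem}\label{thm:slice}
Let $(C,0)$ be a reduced plane curve germ of multiplicity $r\geq2$. There is a topologically trivial family of finitely determined germs $f_s:(\C^2,0)\to(\C^3,0)$, $s\in(\C^{r-1},0)$, such that:
\begin{enumerate}
\item[\rm(a)] for a generic plane $H$, the curve $f_0^{-1}(H)$ is analytically isomorphic to $C$;
\item[\rm(b)] $f_0$ has order $r$, and for $s\neq0$ the order of $f_s$ is $\min\{j:s_j\neq0\}$.
\end{enumerate}
In particular, $\gamma_{f_0}$ has as many branches as $C$, whereas for $s_1\neq0$ the germ $f_s$ has corank $1$ and $\gamma_{f_s}$ is irreducible.
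\end{theorem}

Ruas and Silva \cite{RS} discovered that the slice can change in a topologically trivial family. In their examples the corank is constant. Our results also apply to the multiplicity of the image. Silva and Silva J\'unior \cite{SS1} proved its topological invariance among quasi-homogeneous finitely determined germs for $n=2$, and for $n=3,4$ in corank $1$ under a smoothness hypothesis on multiple point spaces. In Corollary \ref{cor:zariski} we treat all corank $1$ germs. For $n\geq4$ and topologically equivalent finitely determined germs, only one of the two needs to have corank $1$.

Parts (a) and (b) of Theorem \ref{thm:main} are proved in Section \ref{sec:high}. We read the corank from the powers of the Stiefel--Whitney class of the involution on the double point set. The blown-up double point space (Ronga \cite{Ronga}) and the use of this involution as an obstruction (see Melikhov \cite{Melikhov}) come from differential topology. We combine them with a local Lefschetz argument.

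Part (c) is proved in Sections \ref{sec:criterion} and \ref{sec:low}. As in the examples of Brian\c con and Speder \cite{BS} and of Henry (see \cite{BG}), we add a term of lower order but equal weighted degree. Our quasi-homogeneous maps are multiple covers of their images, so Damon's triviality theorem \cite{Damon} does not apply. We use his way of patching weighted vector fields, together with Sard's theorem, to keep the family trivial after a generic perturbation of high order. Section \ref{sec:app} contains the proof of Theorem \ref{thm:slice}, the application to the multiplicity, and the computation for (\ref{eq:example}).

\section{Preliminaries}

We write $z$ and $Y$ for coordinates in the source and target, and $\mathfrak m$ for the maximal ideal of $\mathcal O_n$. Our references for singularities of mappings are \cite{MNbook,Wall}.

\subsection{Finite determinacy and topological triviality}

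\begin{definition}
Two germs $f,g$ are \emph{topologically equivalent} if $g=\psi\circ f\circ\phi^{-1}$ for germs of homeomorphisms $\phi,\psi$. An unfolding $F(z,s)=(f_s(z),s)$, always assumed to satisfy $f_s(0)=0$, is \emph{topologically trivial} if $f_s=\psi_s\circ f_0\circ\phi_s^{-1}$. Here $(\phi_s,s)$ and $(\psi_s,s)$ are germs of homeomorphisms, $\phi_s$ and $\psi_s$ fix the origin, and $\phi_0,\psi_0$ are the identity.
\end{definition}

Finite determinacy refers to $\mathcal A$-equivalence. We use the following standard facts \cite[Secs.\ 1, 2 and 5]{Wall}.

\begin{enumerate}
\item[(F1)] A finitely determined germ is stable outside the origin (Mather--Gaffney). The $1$-jet extension of a stable germ is transverse to the manifold of jets of corank $k$, which has codimension $k(p-n+k)$.
\item[(F2)] Let $n<p$. In an unfolding of a finitely determined germ, the germ of $f_s$ at $z$ is finitely determined for all $(z,s)$ near $0$. If one member of a polynomial family over an affine space is finitely determined, then so are all members outside a proper algebraic subset.
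\item[(F3)] In the nice dimensions, every jet is the jet of a finitely determined polynomial germ. The pair $(n,n+1)$ is nice for $n\leq14$.
\item[(F4)] For $m\leq q$, let $\Theta_k(m,q)$ be the algebraic set of $k$-jets of germs $\psi:(\C^m,0)\to(\C^q,0)$ with $\dim\mathcal O_m/(\langle\psi\rangle+\mathfrak m^{k+1})>k$. Its codimension tends to infinity with $k$ (Tougeron). Outside it, Nakayama's lemma gives $\dim\mathcal O_m/\langle\psi\rangle\leq k$.
\end{enumerate}

\subsection{Double point spaces}\label{sec:double}

Let $f:U\to\C^p$ be holomorphic, with $U\subset\C^n$ open and convex. We write a pair of points of $U$ as $(z+\delta,z-\delta)$. Then
\begin{equation}\label{eq:alpha}
f(z+\delta)-f(z-\delta)=\alpha(z,\delta)\,\delta,\qquad
\alpha(z,\delta)=\int_{-1}^1df_{z+t\delta}\,dt .
\end{equation}
The matrix $\alpha$ is holomorphic and even in $\delta$, and $\alpha(z,0)=2\,df_z$.

For $n<p$, Mond's double point space $D^2(f)$ is defined by the entries of $\alpha\delta$ and the $n\times n$ minors of $\alpha$. Suppose that $n<p<2n$ and that $f$ is finitely determined and not an immersion. Then $D^2(f)$ is Cohen--Macaulay of dimension $2n-p$. It is smooth outside the origin, and its subset $\{\delta\neq0\}$ is dense. If $f$ is stable, it is also smooth at the origin. See \cite{Mond,NP}.

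For $(n,p)=(2,3)$, the projection of $D^2(f)$ to the source is the double point curve $D(f)=V(\lambda)$. If $h$ is a reduced equation of the image, then Piene's formula (see \cite[Ch.\ 11]{MNbook}) gives, up to a unit,
\begin{equation}\label{eq:piene}
\frac{\partial h}{\partial Y_3}\circ f=\lambda\cdot\frac{\partial(f_1,f_2)}{\partial(x,y)} .
\end{equation}

\begin{theorem}[\cite{MNP}; \cite{CHR}, {\cite[Cor.\ 40]{BPP}}]\label{thm:mu}
A finite, generically one-to-one germ $f:(\C^2,0)\to(\C^3,0)$ is finitely determined if and only if $\mu(D(f))<\infty$. A one-parameter unfolding of such a finitely determined germ is topologically trivial if and only if $\mu(D(f_s),0)$ is constant.
\end{theorem}

\section{The rank of a finitely determined map germ}

\subsection{The case of rank at least $p/2$}\label{sec:high}

In this section cohomology has coefficients in $\F$, and
\[
d=2n-p .
\]
A germ of corank $k$ has rank at least $p/2$ exactly when $2k\leq d$.

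For an arbitrary holomorphic map $f:U\to\C^p$ as in Section \ref{sec:double}, put
\[
\widetilde Z=\{(z,\delta,v):\ z\pm\delta\in U,\ v\in S^{2n-1},\ \delta\in\R_{\geq0}\,v,\ \alpha(z,\delta)v=0\}.
\]
The involution $(\delta,v)\mapsto(-\delta,-v)$ acts freely on $\widetilde Z$. Let $Z$ be the quotient and $w\in H^1(Z)$ the class of the double cover. Forgetting $v$ defines a proper map $\pi$ from $Z$ to the space of unordered pairs of points of $U$. We identify the diagonal of that space with $U$.

The open subset $X=\{\delta\neq0\}$ of $Z$ is the space of unordered pairs of distinct points with the same image. If $f$ has corank $k$ at $z\in U$, the fibre $Z_z=\pi^{-1}(z)$ is $\R\PP^{2k-1}$, which is empty when $k=0$. Define
\[
K^*(f,z)=H^*(Z_z)=\F[w]/(w^{2k}),\qquad
H^*(f,z)=\varinjlim H^*(X\cap\pi^{-1}(V)),
\]
where $V$ runs over the neighbourhoods of $z$ in the space of unordered pairs. The algebra $H^*(f,z)$ and its class $w$ depend only on the topological type of the germ of $f$ at $z$. They do not change if $f$ is replaced by $f\times\mathrm{id}_\C$.

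Let $\iota:X\to Z$ be the inclusion. The complex of sheaves $\cC=R\pi_*R\Gamma_{Z\setminus X}\F$ is supported on $U$ and fits into a distinguished triangle
\[
\cC\longrightarrow R\pi_*\F\longrightarrow R\pi_*R\iota_*\F\xrightarrow{\ +1\ }.
\]
Write $\cC^i$ for its cohomology sheaves. Taking stalks gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{i-1}(f,z)\to\cC^i_z\to K^i(f,z)\xrightarrow{\ \kappa\ }H^i(f,z)\to\cdots,
\end{equation}
in which $\kappa(w^i)=w^i$. Since $Z_z\subset Z\setminus X$, the cohomology of $\cC$ with support in a point is
\[
H^i_{\{z\}}(\cC)=H^i(Z,Z\setminus Z_z).
\]

\begin{lemma}\label{lem:vanishing}
For every holomorphic map $f$ and every $z\in U$, we have $H^i_{\{z\}}(\cC)=0$ for $i<d$.
\end{lemma}

\begin{proof}
Assume that the point is $0$, and restrict all spaces to a small open ball $\Omega$ about $0$ in the $(z,\delta)$-space. The proper analytic function $|z|^2+|\delta|^2$ on $Z$ is a trivial fibration over its small positive values. Hence $H^i(Z,Z\setminus Z_0)=H^i_c(Z)$.

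Let $\widehat\Omega=\{(z,\delta,[v])\in\Omega\times\PP^{n-1}:\delta\in\C v\}$ be the complex blow-up along $\delta=0$. Let $E$ be its exceptional divisor, and let $B\subset\widehat\Omega$ be defined by $\alpha(z,\delta)v=0$.

The complement of $B$ is covered by the $p$ open sets $\{\alpha_jv\neq0\}$, where $\alpha_j$ is the $j$th row of $\alpha$. Each of them is Stein, since the normalization $\alpha_jv=1$ makes it a closed analytic subset of $\Omega\times\C^n$. Their intersections with each other and with $E$ are also Stein.

A Stein manifold of dimension $m$ has no homology above degree $m$ \cite{AF}. By Mayer--Vietoris, an $m$-dimensional manifold covered by $p$ Stein open sets has no homology above degree $m+p-1$. By Poincar\'e duality its groups $H^i_c$ vanish for $i\leq m-p$. Therefore
\[
H^i_c(\widehat\Omega\setminus B)=0\quad(i\leq d),\qquad
H^i_c(E\setminus B)=0\quad(i\leq d-1).
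\]
Both $\widehat\Omega$ and $E$ retract onto $\PP^{n-1}$, so by duality their groups $H^i_c$ vanish for $i<2n$. The exact sequence of a closed subset now gives
\begin{equation}\label{eq:B}
H^i_c(B)=0\quad(i<d),\qquad H^i_c(B\cap E)=0\quad(i<d-1).
\end{equation}

The natural map $\widetilde Z\to B$ is proper. It is a homeomorphism over $B\setminus E$ and a circle bundle over $B\cap E$. In total degree $i$, its Leray spectral sequence has only the terms $H^i_c(B)$ and $H^{i-1}_c(B\cap E)$. So (\ref{eq:B}) implies $H^i_c(\widetilde Z)=0$ for $i<d$. Finally, the Gysin sequence
\[
H^{i-1}_c(Z)\xrightarrow{\ w\ }H^i_c(Z)\to H^i_c(\widetilde Z)
\]
and induction on $i$ give $H^i_c(Z)=0$ for $i<d$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $f$ is stable at $z$, then $\kappa:K^*(f,z)\to H^*(f,z)$ is an isomorphism. Equivalently, $\cC^i_z=0$ for all $i$.
\end{lemma}

\begin{proof}
By the transversality in (F1), the second derivative induces a surjection
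\[
\C^n\to\operatorname{Hom}(\ker df_z,\operatorname{coker}df_z).
\]
Hence the map $U\times S^{2n-1}\to\C^p$, $(z',v)\mapsto df_{z'}(v)$, is a submersion at its zeros over $z$. Write $\delta=tv$ with $t\geq0$. The equation $\alpha(z',tv)v=0$ then shows that, near $Z_z$, the space $Z$ is a manifold with boundary $\{t=0\}$ and interior $X$. Thus $R\iota_*\F=\F$ there.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $f:(\C^n,0)\to(\C^p,0)$ be finitely determined of corank $k$. Then $\cC^i_0=0$ for $i<d$. For $0\leq i<d$, the class $w^i\in H^i(f,0)$ is non-zero if and only if $i<2k$. Consequently $\min\{2k,d\}$ is a topological invariant of finitely determined germs.
\end{proposition}

\begin{proof}
By (F1) and Lemma \ref{lem:stable}, the complex $\cC$ is supported at the origin. So $\cC^i_0=H^i_{\{0\}}(\cC)$, which vanishes for $i<d$ by Lemma \ref{lem:vanishing}. By (\ref{eq:les}), $\kappa$ is injective in these degrees.
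\end{proof}

In a family we gain one more degree by applying Lemma \ref{lem:vanishing} to the unfolding itself.

\begin{proposition}\label{prop:families}
Let $n<p<2n$, and let $F=(f_s,s)$ be a topologically trivial one-parameter unfolding of a finitely determined germ. Suppose that $f_s$ has corank $d/2$ for small $s\neq0$. Then $f_0$ has corank $d/2$.
\end{proposition}

\begin{proof}
In this proof $\cC$ is the complex associated with $F:(\C^{n+1},0)\to(\C^{p+1},0)$. For $F$, the number $d$ is replaced by $d+1$. The corank of $F$ at $(z,s)$ is that of $f_s$ at $z$. By topological triviality,
\begin{equation}\label{eq:same}
H^*(F,(z,s))\cong H^*(f_s,z)\cong H^*(f_0,z'),\qquad z'=\phi_s^{-1}(z),
\end{equation}
and these isomorphisms preserve $w$. Let $T$ be a small disc in the axis $z=0$.

\smallskip
\noindent\emph{Step 1: $\cC$ is supported on $T$.} Take $(z,s)$ near $0$ with $z\neq0$. Then $f_0$ is stable at $z'$, of corank $l$ say. By (F2), the germ $g$ of $f_s$ at $z$ is finitely determined. It suffices to show that $g$ also has corank $l$. Indeed, (\ref{eq:same}) and Lemma \ref{lem:stable} then show that $\kappa$ is an isomorphism for $F$ at $(z,s)$.

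The corank strata of $f_0$ have no isolated points in a small punctured neighbourhood of the origin. So (F1) gives $l(p-n+l)<n$. If $l\geq1$, it follows that
\[
d=n-(p-n)\geq(l-1)(p-n)+l^2+1\geq l^2+l .
\]
Hence either $2l<d$ or $(l,d)=(1,2)$. In the first case $g$ has corank $l$ by Proposition \ref{prop:pairs}.

In the second case $g$ is not an immersion, and $D^2(g)$ is a Cohen--Macaulay surface with at most an isolated singularity. So it is normal. Being the closure of the set of ordered pairs of distinct points with the same image, it is homeomorphic to the double point space of $f_0$ at $z'$, which is smooth. A normal surface germ with simply connected link is smooth \cite{Mumford}, so $D^2(g)$ is smooth. If $g$ had corank $l'\geq2$, the $n\times n$ minors of $\alpha$ would have no linear terms. The Zariski tangent space of $D^2(g)$ would then have dimension $n+l'>2$. Thus $g$ has corank $1$.

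\smallskip
\noindent\emph{Step 2: comparison of stalks along $T$.} By triviality, the groups $H^i(f_s,0)$ form a constant sheaf on $T$. The groups $K^i(f_s,0)$ form a constant sheaf on $T^*=T\setminus\{0\}$. By (\ref{eq:les}), the sheaves $\cC^i$ are locally constant on $T^*$. They vanish there for $i<d$, by Proposition \ref{prop:pairs}, because $\kappa$ is the same for $F$ at $(0,s)$ as for $f_s$ at $0$. Together with Step 1, this gives an exact sequence
\[
H^d_{\{0\}}(\cC)\to\cC^d_0\to\Gamma(T^*,\cC^d).
\]
Its first term is zero by Lemma \ref{lem:vanishing} applied to $F$. Hence $\cC^d_0\to\cC^d_s$ is injective for $s\in T^*$.

Now consider the commutative diagram with exact rows
\[
\begin{array}{ccccccc}
H^{d-1}(f_0,0)&\longrightarrow&\cC^d_0&\longrightarrow&K^d(f_0,0)&\xrightarrow{\ \kappa\ }&H^d(f_0,0)\\
\big\downarrow{\scriptstyle\cong}&&\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\
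H^{d-1}(f_s,0)&\longrightarrow&\cC^d_s&\longrightarrow&K^d(f_s,0)&\longrightarrow&H^d(f_s,0).
\end{array}
\]
We have $K^d(f_s,0)=0$, because $f_s$ has corank $d/2$. So the lower left arrow is surjective. Since the second vertical arrow is injective, the upper left arrow is surjective too, and $\kappa$ is injective. The right square shows that $\kappa=0$. Therefore $K^d(f_0,0)=0$, which means that $f_0$ has corank at most $d/2$. The opposite inequality holds by semicontinuity.
\end{proof}

\subsection{A criterion for topological triviality}\label{sec:criterion}

Give positive integer weights $a_1,\dots,a_n$ to the variables $z$ and $d_1,\dots,d_p$ to the variables $Y$. All parameters have weight $0$. For a power series $h$, let $\fil h$ be the least weighted degree of its monomials. For a $p$-tuple $h$ and a vector field $\xi$ on the source, put
\[
\fil h=\min_i(\fil h_i-d_i),\qquad \fil\xi=\min_i(\fil\xi_i-a_i).
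\]

In the next result there are parameters $s$, along which we want triviality, and auxiliary parameters $b$. The variation in $s$ may be compensated by a variation of $b$ that depends on the point of the target.

\begin{proposition}\label{prop:criterion}
Let $n<p$ and let $\Phi(z,s,b)$ be a polynomial map to $\C^p$ with $\fil\Phi\geq0$. Suppose that the part $\Phi^0$ of filtration $0$ of $\Phi(z,0,b_0)$ is finite. Let $L$ be a common multiple of the $d_i$, and put $\sigma_i=Y_i^{L/d_i}$. Suppose that for all $i,j$ there is an identity
\begin{equation}\label{eq:T}
(\sigma_i\circ\Phi)\,\frac{\partial\Phi}{\partial s_j}
=d_z\Phi(\xi)+\eta\circ\Phi+\sum_k(\beta_k\circ\Phi)\,\frac{\partial\Phi}{\partial b_k}.
\end{equation}
Here the vector field $\xi(z)$, the $p$-tuple $\eta(Y)$ and the functions $\beta_k(Y)$ are polynomial and have filtration at least $L$, and their coefficients are holomorphic in $(s,b)$ near $(0,b_0)$.

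Then there are $b$ near $b_0$ and a polynomial map $\varepsilon(z)$, of order as large as we wish, such that
\[
f_s(z)=\Phi(z,s,b)+\varepsilon(z)
\]
is a topologically trivial family of finite germs near $s=0$. In the nice dimensions, the $f_s$ can be taken finitely determined.
\end{proposition}

\begin{proof}
Take $N\geq1$ so large that every quasi-homogeneous polynomial of degree at least $N$ lies in the ideal generated by the $\sigma_i\circ\Phi^0$. Any larger $N$ will also do. Take $N'\geq N+L$, and let $V$ be the vector space spanned by the monomial $p$-tuples with filtration between $N$ and $N'$. In the nice dimensions, (F3) allows us to choose $N'$ so that $\Phi(z,0,b_0)+\varepsilon$ is finitely determined for some $\varepsilon\in V$. Put
\[
c=(b,\varepsilon),\quad c_0=(b_0,0),\quad f=\Phi+\varepsilon,\quad F(z,s,c)=(f,s,c),\qquad\varepsilon\in V.
\]

\smallskip
\noindent\emph{Step 1: the identities hold for $f$, with $c$ in place of $b$.} Let $R_a$ be the ideal of series of filtration at least $a$ in $\C\{z,s,c-c_0\}$. Since $F$ is finite, $R_a$ is a finite module over $A=\C\{Y,s,c-c_0\}$. For $a\geq N$, let $M\subset R_{a+L}$ be the $A$-submodule generated by the products $(\sigma_i\circ f)\,h$, where $h$ is a monomial in $z$ of weighted degree in $[a,a+L)$. We claim that
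\begin{equation}\label{eq:gen}
M=R_{a+L}.
\end{equation}

By the choice of $N$, a quasi-homogeneous polynomial of degree $a'\geq a+L$ is a linear combination of terms of that degree, each the product of such a monomial $h$ and a non-constant monomial in the $\sigma_i\circ\Phi^0$. Replacing $\Phi^0$ by $f$ changes these terms by elements of $R_{a'+1}+\mathfrak m_AR_{a'}$. By induction,
\[
R_{a+L}\subset M+\mathfrak m_AR_{a+L}+R_{a'}\qquad\text{for all }a'.
\]
Since $F$ is finite, $R_{a'}\subset\mathfrak m_AR_{a+L}$ for large $a'$. So (\ref{eq:gen}) follows from Nakayama's lemma.

If we substitute $f$ for $\Phi$ in (\ref{eq:T}), the two sides differ by a $p$-tuple of filtration at least $L+N$. Apply (\ref{eq:gen}) to its $l$th component, with $a=N+d_l$. The monomials $h$ that occur, placed in the $l$th component, belong to $V$. They are therefore partial derivatives of $f$ with respect to coordinates of $c$. We obtain
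\begin{equation}\label{eq:T2}
(\sigma_i\circ f)\,\frac{\partial f}{\partial s_j}
=d_zf(\xi_{ij})+\eta_{ij}\circ F+\sum_k(\beta_{ijk}\circ F)\,\frac{\partial f}{\partial c_k},
\end{equation}
where $\xi_{ij}$, $\eta_{ij}$ and $\beta_{ijk}$ are holomorphic and have filtration at least $L$.

\smallskip
\noindent\emph{Step 2: a product structure in polar coordinates.} Write $t\cdot z$ and $t\cdot Y$ for the weighted actions of $t\in\R$. Put $\|Y\|=(\sum|\sigma_i|^2)^{1/2L}$. We use the polar coordinates $z=\tau\cdot z'$ with $|z'|=1$, and $Y=t\cdot Y'$ with $\|Y'\|=1$. We have
\[
f(\tau\cdot z',s,c)=\tau\cdot g(z',\tau,s,c),
\]
where $g$ is polynomial and $g(z',0,0,c_0)=\Phi^0(z')\neq0$. So $F$ lifts to the real analytic and semialgebraic map
\[
\widehat F(z',\tau,s,c)=(Y',t,s,c)=\bigl(\|g\|^{-1}\cdot g,\ \tau\|g\|,\ s,\ c\bigr).
\]
Over a region where $|t|$, $|s|$ and $|c-c_0|$ are small, this map is proper, and the preimage of $\{t=0\}$ is $\{\tau=0\}$. Its fibres are finite, because both $f$ and its part of filtration $0$ are finite for these parameter values.

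For $Y\neq0$ consider the vector field
\[
\zeta_j=\frac{\partial}{\partial s_j}
+\sum_i\frac{\overline{\sigma_i}}{\|Y\|^{2L}}\Bigl(\eta_{ij}-\sum_k\beta_{ijk}\frac{\partial}{\partial c_k}\Bigr),
\]
regarded as a real vector field. By (\ref{eq:T2}), it lifts under $F$ to
\[
\frac{\partial}{\partial s_j}
-\sum_i\frac{\overline{\sigma_i\circ f}}{\|f\|^{2L}}\Bigl(\xi_{ij}+\sum_k(\beta_{ijk}\circ F)\frac{\partial}{\partial c_k}\Bigr).
\]
The fields $t^{d_l}\partial/\partial Y_l$ and $\tau^{a_l}\partial/\partial z_l$ are invariant under positive scaling. Hence they extend analytically across $t=0$ and $\tau=0$, and are tangent to these hypersurfaces. The bounds on the filtrations show that the same holds for $\zeta_j$ and its lift, and for their products by $\sqrt{-1}$.

We now compose the flows of all these fields, starting from $s=0$. This gives diffeomorphisms which identify $\widehat F$ with $\widehat F_0\times\mathrm{id}$, where $\widehat F_0$ is the restriction of $\widehat F$ to $s=0$. They are defined near the two compact spheres over $(0,c_0)$. They preserve $s$ and the hypersurfaces $t=0$ and $\tau=0$. They need not preserve $c$, and the last step corrects this.

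\smallskip
\noindent\emph{Step 3: the choice of $c$.} Since $\widehat F_0$ is proper and semialgebraic, its source and target have finite Whitney stratifications, compatible with $\tau=0$ and $t=0$, such that strata map submersively onto strata \cite[Part I, 1.7]{GM}. As the fibres are finite, these maps are local diffeomorphisms, so Thom's condition holds trivially. Step 2 extends this to a Thom stratification of $\widehat F$.

By Sard's theorem, almost every $c_1$ near $c_0$ is a regular value of the projection $c$ on all target strata of $\widehat F_0$. Fix such a $c_1$. In the nice dimensions, (F2) lets us require also that $f(z,s,c_1)$ be finitely determined for $s=0$, and hence for small $s$. Next choose a small $t_1>0$ such that $(t_1,c_1)$ is a regular value of $(t,c)$ on these strata.

The target strata of $\widehat F$ are swept out by the flows of Step 2. So, at their points over $(0,c_1)$, the projection $(s,c)$ is a submersion on each of them. At such points with $t=t_1$, so is $(t,s,c)$. By Whitney's condition (a) and compactness, both statements remain true on $\{0\leq t\leq t_1\}$ over a neighbourhood of $(0,c_1)$.

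Thom's second isotopy lemma \cite[II.5.8]{GWPL} now trivializes the part of $\widehat F$ above $\{0\leq t\leq t_1\}$ over that neighbourhood. The trivializations preserve $(s,c)$ and the hypersurfaces $t=0$ and $\tau=0$. Fix $c=c_1$ and, for each $s$, collapse the two spheres to the origins. The result is a topological trivialization of the family $f(z,s,c_1)$.
\end{proof}

\subsection{The case of rank less than $p/2$}\label{sec:low}

Let $1\leq\rho<n<p$, and put $m=n-\rho$ and $q=p-\rho$. Let $P_e$ denote the space of forms of degree $e$ on $\C^n$. We use the following elementary interpolation fact. If a subscheme $S\subset\C^n\setminus\{0\}$ of length at most $e+1$ is embedded by the projection to $\PP^{n-1}$, then $P_e\to\mathcal O_S$ is surjective.

\begin{lemma}\label{lem:forms}
Let $\ell:\C^n\to\C^\rho$ be a linear surjection, and let $e_1,\dots,e_q$ be sufficiently large pairwise coprime integers. For generic $G_i\in P_{e_i}$, the map $g=(\ell,G_1,\dots,G_q)$ is finite. Moreover, for each $i$, the $\C[Y]$-submodule of $\C[z]$ generated by $P_{e_i}$ contains all forms of sufficiently large degree. Here $\C[Y]$ acts through $g$.
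\end{lemma}

\begin{proof}
Since $q-1\geq m$, any $q-1$ of the generic forms have no common zero on $\ker\ell\setminus\{0\}$. So $g$ is finite. Also, if $z\neq0$, then either $\ell(z)\neq0$ or at least two of the $G_i(z)$ are non-zero. Hence $g(z)$ has trivial stabilizer under the $\C^*$-action with weights $(1,\dots,1,e_1,\dots,e_q)$. Thus distinct points of a fibre $g^{-1}(Y)$, $Y\neq0$, are not proportional. Since $dg_z(z)\neq0$ by Euler's relation, the scheme $g^{-1}(Y)$ embeds in $\PP^{n-1}$.

We now bound its length independently of the $e_i$. By (F4), choose $k$ such that $\Theta_k(m,q)$ and $\Theta_k(m-1,q-1)$ have codimension greater than $n$. After scaling, $g^{-1}(Y)$ is a fibre of one of the following maps $\Psi$:
\begin{enumerate}
\item[(i)] the restriction of $(G_1,\dots,G_q)$ to the $m$-dimensional space $\ell^{-1}(a)$, for some $a\in\C^\rho\setminus\{0\}$;
\item[(ii)] the restriction of $(G_j)_{j\neq i}$ to the $(m-1)$-dimensional manifold $\{\ell=0,\ G_i=1\}$, for some $i$.
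\end{enumerate}
In case (ii) we fix $G_i$ and vary the other forms. In both cases the domain of $\Psi$ is immersed in $\PP^{n-1}$. By interpolation, if the $e_j$ are large in terms of $n$, $p$ and $k$, then the $k$-jets of $\Psi$ at $p+1$ pairwise non-proportional points can be prescribed freely.

Two dimension counts follow. First, the points $z$ vary in at most $n$ dimensions. So, for generic forms, the $k$-jet of $\Psi-\Psi(z)$ at $z$ never belongs to $\Theta_k$. Second, in case (i) the $(p+1)$-tuples of points of a common domain depend on $\rho+(p+1)m=n+pm$ parameters. Equality of their images imposes $pq>n+pm$ conditions. In case (ii) the corresponding numbers are $(p+1)(m-1)$ and $p(q-1)$, and again the second is larger. So, for generic forms, no fibre has more than $p$ points. Hence every fibre over $Y\neq0$ has length at most $pk$.

For $e_i\geq pk$, the space $P_{e_i}$ therefore surjects onto the algebra of each such fibre. By Nakayama's lemma, the finite graded $\C[Y]$-module $\C[z]/\C[Y]P_{e_i}$ is supported at the origin. So it vanishes in large degrees.
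\end{proof}

\begin{proposition}\label{prop:drop}
Let $n<p<2n$, $1\leq\rho<p/2$ and $r\geq2$. There is a topologically trivial family of finite polynomial germs $f_s:(\C^n,0)\to(\C^p,0)$ whose $r$-jet is
\[
(x,u,y)\longmapsto(u,\ x_1^r+\dots+x_m^r+sy,\ 0,\dots,0),
\]
where $(x,u,y)\in\C^m\times\C^{\rho-1}\times\C$. In the nice dimensions, the $f_s$ can be taken finitely determined.
\end{proposition}

\begin{proof}
Note that $\rho<n$. We first work with coordinates $(v,u,y)\in\C^m\times\C^{\rho-1}\times\C$, all of weight $1$. Put
\[
g(v,u,y,s,b)=(u,\ v_1+\dots+v_m+sy,\ G_1,\dots,G_q).
\]
Here $G_i\in P_{e_i}$, the degrees $e_i>r$ are as in Lemma \ref{lem:forms}, and $b$ is the list of all coefficients of the $G_i$. Give the target the weights $(1,\dots,1,e_1,\dots,e_q)$, and let $\C[Y]_a$ be the part of weighted degree $a$. For a common multiple $L$ of the $e_i$, composition with $g$ defines linear maps
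\begin{equation}\label{eq:maps}
\C[Y]_{L+1}\longrightarrow P_{L+1}|_{v=0},\qquad
\C[Y]_L\otimes P_{e_i}\longrightarrow P_{L+e_i}\quad(1\leq i\leq q).
\end{equation}

Set $s=0$. By Lemma \ref{lem:forms}, there is a value of $b$ for which the maps on the right are surjective for all large $L$. The same is true of the map on the left. Indeed, the hypothesis $\rho<p/2$ says that $q\geq\rho+1$, so we may take
\[
G_1=y^{e_1},\qquad G_2=y^{e_2},\qquad G_{2+i}=u_i^{e_{2+i}-1}y\quad(1\leq i\leq\rho-1).
\]
Consider a monomial $u^\gamma y^j$ of large degree. If $j\geq e_1e_2$, then $y^j$ is a monomial in $G_1$ and $G_2$. Otherwise some $\gamma_i$ is large, and $u^\gamma y^j$ is the product of $G_{2+i}^j$ and a monomial in $u$.

Fix a large $L$. Surjectivity is a Zariski open condition. So, for generic $b_0$, all the maps (\ref{eq:maps}) are surjective and $g$ is finite at $(s,b)=(0,b_0)$. Near this point the maps have right inverses depending holomorphically on $(s,b)$.

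Let $\sigma\in\C[Y]_L$. Using the first map, write
\[
(\sigma\circ g)\,y=\eta_0\circ g+\sum_jh_jv_j,\qquad \eta_0\in\C[Y]_{L+1},\quad h_j\in P_L,
\]
and put $\xi=\sum_jh_jv_j\,\partial/\partial v_j$. Then
\[
(\sigma\circ g)\frac{\partial g}{\partial s}
=dg(\xi)+(0,\eta_0\circ g,0,\dots,0)-(0,0,\xi G_1,\dots,\xi G_q).
\]
We have $\xi G_i\in P_{L+e_i}$. By the other maps in (\ref{eq:maps}), the last term is a combination of the $\partial g/\partial b_k$ with coefficients in $\C[Y]_L$. Thus $g$ satisfies (\ref{eq:T}).

Now substitute $v_j=x_j^r$, and call the resulting map $\Phi$. Give the $x_j$ weight $1$, and multiply all other weights and $L$ by $r$. The field $v_j\,\partial/\partial v_j$ lifts to $r^{-1}x_j\,\partial/\partial x_j$. Hence $\xi$ lifts, and $\Phi$ satisfies (\ref{eq:T}). Since $\Phi$ is quasi-homogeneous and finite at $(0,b_0)$, Proposition \ref{prop:criterion} applies. Taking $\varepsilon$ of order greater than $r$ gives the required family.
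\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A germ of corank $k$ has rank greater than $p/2$ if and only if $2k<d$. So (a) follows from Proposition \ref{prop:pairs}. Part (b) follows from (a) and (F2) when $\rho>p/2$, and from Proposition \ref{prop:families} when $\rho=p/2$. The family of Proposition \ref{prop:drop} has the ranks required in (c), and for $\rho=1$ its special member has order $r$.
\end{proof}

\section{Applications, an example and further questions}\label{sec:app}

\subsection{Transversal slices and the multiplicity of the image}

For surfaces, no auxiliary parameters $b$ are needed. This leaves us free to prescribe the first coordinate function.

\begin{proof}[Proof of Theorem \ref{thm:slice}]
By Weierstrass preparation and finite determinacy, we may assume that $C=V(W)$, where $W(x,y)$ is a polynomial, monic of degree $r$ in $x$, with $W(x,0)=x^r$. For an integer $e>\max\{r,\mu(W)+1\}$, put
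\[
\Phi=\Bigl(W+\sum_{j=1}^{r-1}s_jy^j,\ \ y^e,\ \ y^{e+1}\Bigr).
\]
Give $(x,y)$ the weights $(1,r)$ and the target the weights $(r,re,r(e+1))$. Then $\fil\Phi\geq0$, and $\Phi^0=(x^r,y^e,y^{e+1})$ is finite. Put $\nu=e(e+1)$ and $L=r\nu$.

We check (\ref{eq:T}). We have $\partial\Phi/\partial s_j=(y^j,0,0)$, and $y^a$ is a monomial in $\Phi_2,\Phi_3$ whenever $a\geq e(e-1)$. For $i=2,3$, the left side of (\ref{eq:T}) is $(y^{\nu+j},0,0)$. This has the form $\eta\circ\Phi$ with $\fil\eta\geq L$.

For $i=1$, write $W_x=\partial W/\partial x$. Then $\Phi_1-xW_x/r=y\theta$ for a polynomial $\theta$. The ring $\C[x,y,s]/\langle W_x\rangle$ is free of rank $r-1$ over $\C[y,s]$. By the Cayley--Hamilton theorem, $\theta^\nu\equiv\sum_{l=0}^{r-2}c_l(y,s)\theta^l$ modulo $W_x$, for some polynomials $c_l$. Multiplying by $y^{\nu+j}$ gives
\[
\Phi_1^\nu\,y^j=\sum_{l=0}^{r-2}c_l(y,s)\,y^{\nu-l+j}\,\Phi_1^l+hW_x
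\]
for a polynomial $h$. Since $\nu-l+j\geq e(e-1)$, the sum equals $\eta_1\circ\Phi$ for some $\eta_1$ of filtration at least $L+r$. Thus $\fil(hW_x)\geq L+r$. As $\fil W_x=r-1$, we get $\fil h\geq L+1$. So (\ref{eq:T}) holds with $\xi=h\,\partial/\partial x$ and $\eta=(\eta_1,0,0)$.

Proposition \ref{prop:criterion} gives a topologically trivial family of finitely determined germs $f_s=\Phi+\varepsilon$, with $\varepsilon$ of order at least $e$. Part (b) is clear. The preimage of a generic plane $H$ under $f_0$ has an equation in $W+\mathfrak m^e$. Since $W$ is $(\mu(W)+1)$-determined, (a) follows. Finally, a generic $H$ meets the image of the double point curve only at $0$. So $f_s$ maps the branches of $f_s^{-1}(H)$ bijectively onto those of $\gamma_{f_s}$.
\end{proof}

We turn to the multiplicity of the image. Part (a) of the next result is a direct application of A'Campo's work on Lefschetz numbers. Part (b) uses Theorem \ref{thm:main}.

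\begin{corollary}\label{cor:zariski}
Let $f,g:(\C^n,0)\to(\C^{n+1},0)$ be finite and generically one-to-one, with $f$ of corank $1$. Their images have the same multiplicity in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $g$ has corank $1$, and the images have the same embedded topological type;
\item[\rm(b)] $n\geq4$, and $f$ and $g$ are finitely determined and topologically equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (b) we have $n-1>(n+1)/2$, so $g$ has corank $1$ by Theorem \ref{thm:main}(a). It therefore suffices to treat (a).

Let $h$ be a reduced equation of the image of $f$, with initial form $h_m$ of degree $m$. A generic $2$-plane $\Pi$ is transverse to $df_0$. So $f^{-1}(\Pi)$ is a smooth curve, and $\Pi\cap V(h)$ is irreducible and has a single tangent line. Hence the projective hypersurface $V(h_m)$ meets a generic line in one point, and $h_m$ is a power of a linear form.

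Let $\Lambda_k$ be the Lefschetz number of the $k$th iterate of the monodromy of $h$. By \cite{ACampo,DL}, we have $\Lambda_k=0$ for $0<k<m$, and $\Lambda_m=\chi(\{h_m=1\})$. In our case $\Lambda_m=m\neq0$. So $m$ is the least $k>0$ with $\Lambda_k\neq0$, and the same description holds for $g$. The numbers $\Lambda_k$ depend only on the embedded topological type of a reduced hypersurface \cite{Le}.
\end{proof}

\subsection{An example and two questions}

The following computation is independent of Section 3.

\begin{example}\label{ex:main}
Write the family (\ref{eq:example}) as $f_s=(x^2+sy,\ y^2,\ y^3+xQ)$, where $Q(x,y)=x^6+x^4y+y^3$. The first two coordinates define a map of degree $4$ with Jacobian $4xy$. The other points in the fibre of $(x,y)$ are $(-x,y)$ and $(\pm x',-y)$, where $x'^2=x^2+2sy$.

Let $h$ be the product, over such a fibre, of $Y_3$ minus the third coordinate of $f_s$. Then
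\[
\frac{\partial h}{\partial Y_3}\circ f_s=2xQ\,\bigl[(2y^3+xQ)^2-x'^2Q(x',-y)^2\bigr].
\]
This is not identically zero, so $f_s$ is generically one-to-one and $h$ is reduced. By (\ref{eq:piene}), $D(f_s)=V(Q\cdot R_s)$, where
\[
R_s=4y^5+4xy^2Q+\frac{x^2Q^2-x'^2Q(x',-y)^2}{y}.
\]
The last summand is a combination of the monomials $x^{12-2j}y^j$, and the coefficient of $x^{12}$ is $4-14s$. So, for $s\neq2/7$, the terms of $R_s$ on its Newton boundary are
\[
4y^5+4x^7y^2+(4-14s)x^{12}.
\]

Hence $V(R_s)$ has two branches. Along them $(x,y)$ has orders $(3,7)$ and $(2,5)$, so their Milnor numbers are $12$ and $4$ and their intersection number is $14$. The curve $V(Q)$ consists of three distinct parabolas and has Milnor number $10$. It meets the two branches with multiplicities $18$ and $12$. Therefore
\[
\mu(D(f_s),0)=10+12+4+2(14+18+12)-2=112\qquad(s\neq2/7).
\]
By Theorem \ref{thm:mu}, the germs are finitely determined and the family is topologically trivial near $s=0$.

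The slice of $f_0$ is a union of two ordinary cusps. For small $s\neq0$ the slice is a single branch with characteristic exponents $4$, $6$ and $7$. All the images have multiplicity $4$, which is the least possible in corank $2$.
\end{example}

Theorem \ref{thm:main} covers rank exactly $p/2$ only for families. For germs from $(\C^n,0)$ to $(\C^{n+1},0)$, this leaves one dimension in which we do not know whether corank $1$ is a property of the topological type.

\medskip
\noindent\textbf{Question 2:} Can a finitely determined corank $1$ germ from $(\C^3,0)$ to $(\C^4,0)$ be topologically equivalent to a finitely determined germ of higher corank?
\medskip

The families of Theorem \ref{thm:slice} change the order of the map. They do not settle Zariski's question for its image.

\medskip
\noindent\textbf{Question 3:} Do topologically equivalent finitely determined germs from $(\C^2,0)$ to $(\C^3,0)$ always have images of the same multiplicity?

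\end{document}
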